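\documentclass{svjour3}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A (2+1)-dimensional KdV equation for shallow water waves with equal scaling of both horizontal variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A (2+1)-dimensional KdV equation with equal horizontal scaling}
\institute{}
\maketitle

\begin{abstract}
Rozmej and Karczewska \cite{RK21} showed that a proposed (2+1)-dimensional KdV equation contradicts the irrotationality of the flow. They concluded that an evolution equation for the surface profile is out of reach when both horizontal variables have the same scale. We show that such an equation exists, give it explicitly, and justify it from the full Euler equations. It is scalar, nonlocal and of first order in time. When the amplitude and dispersion parameters are both of order $\eps$, its error is $O(\eps)$ for times of order $1/\eps$. This holds for analytic waves whose directions fill any sector of opening less than $180^\circ$, whether they are localized, periodic, quasi-periodic or made of crossing line solitons. We also prove that no local equation can do the same, and that at second order no compatible scalar equation exists, even a nonlocal one. For waves travelling in all directions, the Euler equations are shown to reduce to independent KdV equations, one for each direction, with an explicit error bound.
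\end{abstract}

\section{Outline of the problem}\label{s1}

We consider potential flow of an ideal fluid over a flat bottom, without surface tension. Let $\alpha$ be the ratio of the amplitude to the depth. Let $\beta$ and $\gamma$ be the squared ratios of the depth to the length scales in $x$ and $y$. A rescaling of $y$ gives $\gamma=\beta$. With $\bx=(x,y)$, $\nabla=(\partial_x,\partial_y)$ and $\Delta=\nabla\cdot\nabla$, the scaled Euler equations are
\begin{align}
\beta\Delta\phi+\phi_{zz}&=0, && 0<z<1+\alpha\eta,\label{G1}\\
\eta_t+\alpha\nabla\eta\cdot\nabla\phi-\beta^{-1}\phi_z&=0, && z=1+\alpha\eta,\label{G2}\\
\phi_t+\tfrac12\alpha\big(|\nabla\phi|^2+\beta^{-1}\phi_z^2\big)+\eta&=0, && z=1+\alpha\eta,\label{G3}\\
\phi_z&=0, && z=0.\label{G4}
\end{align}
Here $\eta$ is the surface profile and $\phi$ is the velocity potential. Throughout, $\eps=\alpha+\beta$.

For $\alpha\approx\beta$, Fokou et al.\ \cite{Fok} proposed evolution equations for $\eta$ alone, of first and second order in the small parameters. They used the method of Burde and Sergyeyev \cite{BS}, in which the velocity is expressed through $\eta$ so that the two Boussinesq equations become compatible. Rozmej and Karczewska \cite{RK21} observed that the velocity used in \cite{Fok} is a gradient only if $\eta_y=0$. They judged a consistent repair hopeless, and their later papers \cite{KR22,RK25} maintain that for $\gamma=\beta$ there is no single equation for $\eta$.

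The known scalar reductions, such as the KP equation and the equations of \cite{KR23}, assume weakly transverse waves. For KP the angles between directions of propagation are $O(\sqrt\eps)$. Alvarez-Samaniego and Lannes \cite{ASL} proved that the KP approximation converges. For angles of order one they justified Boussinesq systems, in which the velocity remains an unknown. Closest in form to our equation is the full dispersion KP equation of Lannes \cite{Lannes,LS}. It contains the operator $\Lambda$ used below, but it has the KP nonlinearity and was proposed for the weakly transverse regime. Interactions at large angles were studied formally by Benney and Luke \cite{BL} and by Miles \cite{Miles}.

In section \ref{s2} we derive a scalar equation for angles of order one and state the error estimate, Theorem \ref{T1}. Sections \ref{s3} and \ref{s4} contain its proof. Section \ref{s5} shows that the equation cannot be made local and cannot be continued to second order. Section \ref{s6} treats waves travelling in all directions.

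Several tools are borrowed. Long water waves were justified for analytic data by Kano and Nishida \cite{KN}. Alazard, Burq and Zuily \cite{ABZ} obtained, for periodic analytic data and fixed depth, a lifespan inversely proportional to the amplitude. We use a smoothing change of variables \cite{Lannes}, exponential weights in $z$ as in \cite{ABZ}, and a shrinking strip of analyticity as in \cite{Chemin}. The treatment of resonances in a Wiener algebra goes back to Joly, M\'etivier and Rauch \cite{JMR}, and quadratic normal forms to Shatah \cite{Shatah}.

\section{Details of calculations in first order}\label{s2}

\subsection{The class of waves}

For $s\ge0$, let $\mathcal A_s$ be the set of functions
$$
f(\bx)=\int_{\RR^2}e^{ik\cdot\bx}\,\hat f(dk),\qquad \|f\|_s=\int_{\RR^2}e^{s|k|}\,|\hat f|(dk)<\infty,
$$
where $\hat f$ is a complex measure. This is a Banach algebra, and $\sup|f|\le\|f\|_s$. For small $s$ it contains analytic periodic and quasi-periodic functions, Gaussian humps, line solitons, and their sums.

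We write $D=-i\nabla$. A $j$-linear operator with Borel symbol $b(k_1,\dots,k_j)$ acts by
$$
b(f_1,\dots,f_j)=\int e^{i(k_1+\dots+k_j)\cdot\bx}\,b\;\hat f_1(dk_1)\cdots\hat f_j(dk_j).
$$

Let $\psi$ be the value of $\phi$ at the surface, and let $\bu=\nabla\psi$. We call real initial data $(\eta_0,\bu_0)$ \emph{admissible} if $\bu_0$ is curl-free and $\hat\eta_0$, $\hat\bu_0$ have no atom at $k=0$. The last condition says that the mean level and the mean current vanish.

Equations (\ref{G1})--(\ref{G4}) have the standard form \cite{CS,Lannes}
\begin{align}
\eta_t+\nabla\cdot Q&=0,\label{Z1}\\
\bu_t+\nabla\eta+\tfrac12\alpha\nabla\big(|\bu|^2-(1+\alpha^2\beta|\nabla\eta|^2)W^2\big)&=0,\label{Z2}
\end{align}
where
$$
Q=\int_0^{1+\alpha\eta}\nabla\phi\,dz,\qquad W=\beta^{-1/2}\phi_z\big|_{z=1+\alpha\eta}.
$$
In terms of $\bv=(1+\frac16\beta\Delta)\bu$, they give the Boussinesq equations
\begin{equation}\label{Bou}
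\begin{aligned}
\eta_t+(1+\tfrac16\beta\Delta)\nabla\cdot\bv+\alpha\nabla\cdot(\eta\bv)&=O(\eps^2),\\
\bv_t+(1+\tfrac16\beta\Delta)\nabla\eta+\tfrac12\alpha\nabla|\bv|^2&=O(\eps^2).
\end{aligned}
\end{equation}
The remainders are estimated in section \ref{s3}.

\subsection{Decomposition into directions}

In zeroth order the elementary solutions of (\ref{Bou}) are $(\eta,\bv)=(1,n)e^{i\lambda(n\cdot\bx-t)}$. Here $\lambda\ne0$ is real and the unit vector $n$ is the direction of propagation. Each $k\ne0$ can be written as $\lambda n$ in exactly two ways.

Define a measure $P$ on the pairs $\xi=(\lambda,n)$ by
\begin{equation}\label{Pdef}
dP(\lambda,n)=\tfrac12\big(d\hat\eta(k)+n\cdot d\hat\bv(k)\big),\qquad k=\lambda n.
\end{equation}
Since $\bv$ is a gradient,
$$
\eta=\int e^{i\lambda n\cdot\bx}dP,\qquad \bv=\int n\,e^{i\lambda n\cdot\bx}dP .
$$
The norm $\|P\|_s=\int e^{s|\lambda|}d|P|$ is equivalent to $\|\eta\|_s+\|\bv\|_s$. The system (\ref{Bou}) becomes
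\begin{equation}\label{Peq}
P_t+i\omega P+\alpha\, b(P,P)=F,\qquad \omega=\lambda-\tfrac16\beta\lambda^3,
\end{equation}
with $F=O(\eps^2)$. The bilinear term sends a pair $\xi_1,\xi_2$ to the two points $\xi$ with $\lambda n=\lambda_1n_1+\lambda_2n_2$, with the weight
\begin{equation}\label{bsym}
b=\tfrac i4\lambda\,(n\cdot n_1+n\cdot n_2+n_1\cdot n_2),\qquad |b|\le\tfrac34|\lambda|.
\end{equation}
Pairs with $\lambda_1n_1+\lambda_2n_2=0$ contribute nothing. Other symbols $m(\xi;\xi_1,\xi_2)$ act in the same way.

\subsection{The evolution equation}

Let $S=\{n: n_x>0\}\cup\{(0,1)\}$ be the set of forward directions. Each $k\neq0$ has exactly one representation $k=\lambda(k)n(k)$ with $n(k)\in S$. Put
$$
\Lambda=i\lambda(D),\qquad R=n(D),
$$
with both symbols equal to zero at $k=0$. These operators preserve real functions and satisfy $\Lambda^2=\Delta$ and $\Lambda R=\nabla$. Symbolically,
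$$
\Lambda=\partial_x\big(1+\partial_x^{-2}\partial_y^2\big)^{1/2},\qquad R=\nabla\Lambda^{-1}.
$$

The field $R\eta$ is curl-free for every $\eta$. Hence the zeroth-order relation $\bu=R\eta$ meets the requirement of \cite{RK21} without forcing $\eta_y=0$.

Now keep only forward directions in (\ref{Peq}), that is, consider
\begin{equation}\label{Zeq}
Z_t+i\omega Z+\alpha\,\mathbf 1_S(n)\,b(Z,Z)=0
\end{equation}
for a measure $Z$ carried by $n\in S$. For $\zeta=\int e^{i\lambda n\cdot\bx}dZ$, this is the {\bf (2+1)-dimensional KdV equation}
\begin{equation}\label{KdV2}
\boxed{\;\zeta_t+\Lambda\Big(\zeta+\frac\beta6\Delta\zeta+\frac\alpha4|R\zeta|^2\Big)+\frac\alpha2\nabla\cdot(\zeta R\zeta)=0.\;}
\end{equation}
On plane waves $\zeta=\zeta(X,t)$, where $X=n\cdot\bx$ and $n\in S$, it reduces to the usual equation
\begin{equation}\label{KdV}
\zeta_t+\zeta_X+\tfrac32\alpha\zeta\zeta_X+\tfrac16\beta\zeta_{XXX}=0.
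\end{equation}

Dropping the backward waves needs justification, because the forward waves generate them. It is provided by the following theorem.

\begin{theorem}\label{T1}
Given $\sigma,M>0$, there are $\alpha_0,T,C>0$, depending only on $\sigma$ and $M$, with the following properties. Let $0<\alpha\le\alpha_0$ and $0<\beta\le1$, and let $(\eta_0,\bu_0)$ be admissible with $\|\eta_0\|_{5\sigma}+\|\bu_0\|_{5\sigma}\le M$.

{\rm(i)} The Euler equations have a solution with these data on $0\le t\le T/\alpha$, and $\|\eta\|_{3\sigma}+\|\bu\|_{3\sigma}\le C$.

{\rm(ii)} Suppose also that $\bu_0=R\eta_0$ and that $\hat\eta_0$ is carried by the cone $|k_x|\ge\delta|k|$, for some $0<\delta<1$. Then (\ref{KdV2}) has a solution with $\zeta(0)=\eta_0$ on the same interval, and
\begin{equation}\label{err}
\|\eta(t)-\zeta(t)\|_\sigma+\|\bu(t)-R\zeta(t)\|_\sigma\le C\delta^{-2}\big(\alpha+\beta+\beta^2t\big).
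\end{equation}
\end{theorem}

The solutions meant here are the fixed points constructed in section \ref{s3}. For $\beta=O(\alpha)$ the error is $O(\alpha)$ on the whole interval, over which the nonlinear terms have an effect of order one. The constant does not depend on the periods of the data or on the angles between their components. No decay, zero-mass or Diophantine condition is needed.

\section{Details of the existence proof}\label{s3}

All the equations are invariant under $(\eta,\phi,\alpha)\mapsto(r\eta/M,\,r\phi/M,\,\alpha M/r)$. We may therefore assume that $M=r$, where $r=r(\sigma)$ is small, and work with
$$
\alpha,\beta\le1,\qquad 0\le t\le\sigma/(2\alpha).
$$
In the original variables this gives $\alpha_0=r/M$ and $T=\sigma r/(2M)$. Constants $C$ depend at most on $\sigma$. Put
$$
\kappa=\sqrt\beta\,|k|,\qquad \kappa_i=\sqrt\beta\,|k_i|,\qquad K=\frac{\tanh\kappa}{\kappa}.
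$$
In a multilinear symbol, $k$ is the sum of all the input wave vectors and $|k|_*$ is the sum of their lengths.

\subsection{The velocity potential}

\begin{lemma}\label{L1}
Let $\eta,\bu\in\mathcal A_s$ with $s>0$, where $\bu$ is curl-free and $\hat\bu$ has no atom at $0$. If $\alpha\|(1+\sqrt\beta|D|)\eta\|_0$ is below an absolute constant, then (\ref{G1}), (\ref{G4}) have a solution with bounded gradient and $\nabla\psi=\bu$. For this solution
$$
Q=K\bu+\sum_{j\ge1}\alpha^jQ_j(\eta,\dots,\eta,\bu),\qquad W=\sum_{j\ge0}\alpha^jW_j(\eta,\dots,\eta,\bu).
$$
If $k_1,\dots,k_j$ are the wave vectors of the factors $\eta$, then, with an absolute constant $C$,
\begin{equation}\label{QW}
(1+\kappa)|Q_j|+|W_j|\le C^{j+1}\prod_{i=1}^j(1+\kappa_i),\qquad j\ge1 .
\end{equation}
Moreover, $|W_0|\le\tanh\kappa$ and $Q_1(\eta,\bu)=\eta\bu+\beta K\nabla(\eta\nabla\cdot K\bu)$.
\end{lemma}

\begin{proof}
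For $0\le z\le1$ put
$$
\hat\rho=ze^{-\kappa(1-z)}\hat\eta,\qquad \Phi(\bx,z)=\phi(\bx,z+\alpha\rho),\qquad U=(\nabla\Phi,\beta^{-1/2}\Phi_z).
$$
The change of variables is invertible, since $|\alpha\rho_z|<1$. Equation (\ref{G1}) becomes $(\sqrt\beta\nabla,\partial_z)\cdot(I+E)U=0$, where
$$
E=\begin{pmatrix}\alpha\rho_zI_2&-\alpha\sqrt\beta\,\nabla\rho\\[1mm]
-\alpha\sqrt\beta\,\nabla\rho^{T}&\dfrac{\alpha^2\beta|\nabla\rho|^2-\alpha\rho_z}{1+\alpha\rho_z}\end{pmatrix}.
$$
Let the subscripts $h$ and $3$ denote horizontal and vertical components. The boundary conditions are $U_h=\bu$ at $z=1$ and $((I+E)U)_3=0$ at $z=0$. Also
\begin{equation}\label{QWU}
Q=\int_0^1((I+E)U)_h\,dz,\qquad W=\frac{U_3}{1+\alpha\rho_z}\Big|_{z=1}.
\end{equation}

For $E=0$ the solution is
$$
\hat U^{(0)}=\frac{\big(\cosh(\kappa z)\,\hat\bu,\;-i\sinh(\kappa z)\,e\cdot\hat\bu\big)}{\cosh\kappa},\qquad e=k/|k|.
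$$
In general $U=U^{(0)}+\mathcal T(EU)$. Here $\mathcal Tf=(i\kappa e\theta,\theta')$ on the Fourier side, and $\theta$ solves
$$
-\theta''+\kappa^2\theta=i\kappa\,e\cdot f_h+f_3',\qquad\theta(1)=0,\qquad(\theta'+f_3)(0)=0 .
$$
With $z_<=\min(z,z')$ and $z_>=\max(z,z')$, the solution is
$$
\theta=\int_0^1\big(i\kappa G\,e\cdot f_h-G_{z'}f_3\big)dz',\qquad
G=\frac{\cosh(\kappa z_<)\sinh(\kappa(1-z_>))}{\kappa\cosh\kappa}.
$$
Thus $\mathcal Tf$ equals $-(0,f_3)$ plus an integral operator applied to $f$. Its kernel is bounded by $C\kappa e^{-\kappa|z-z'|}$, and it vanishes at $k=0$. Consequently,
\begin{equation}\label{Tb}
|f(z)|\le e^{-\kappa(1-z)/2}\ \text{ on }[0,1]\quad\Longrightarrow\quad|\mathcal Tf(z)|\le Ce^{-\kappa(1-z)/2}\ \text{ on }[0,1].
\end{equation}

The symbols of $\rho_z$ and $\sqrt\beta\nabla\rho$ are bounded by $(1+\kappa)e^{-\kappa(1-z)}$. Hence $E=\sum_{l\ge1}\alpha^lE_l$, with
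$$
|E_l|\le C\prod_{i=1}^l(1+\kappa_i)e^{-\kappa_i(1-z)}.
$$
Put $U=\sum_j\alpha^jU^{(j)}$, where $U^{(j)}=\sum_{l=1}^j\mathcal T(E_lU^{(j-l)})$. By (\ref{Tb}), the inequality $|k|\le|k|_*$ and induction,
$$
|U^{(j)}|\le C^{j+1}e^{-\kappa(1-z)/2}\prod_{i=1}^j(1+\kappa_i).
$$
The series therefore converges in $\mathcal A_0$, uniformly in $z$. Every term is a scaled gradient, so the sum defines $\Phi$. It is a weak solution, and a classical one by elliptic regularity.

The bound (\ref{QW}) follows from (\ref{QWU}) and $\int_0^1e^{-\kappa(1-z)/2}dz\le C/(1+\kappa)$. The bound on $W_0$ is read off from $U^{(0)}$.

Finally, in the original variables the correction to $\phi$ of first order in $\alpha$ solves the problem in the flat strip with the value $-\eta\phi_z|_{\alpha=0}=\beta\eta\nabla\cdot K\bu$ at $z=1$. This gives the stated $Q_1$, which is the familiar term of \cite{CS}. \qed
\end{proof}

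\subsection{Solutions on long time intervals}

Fix $t_1\le\sigma/(2\alpha)$. For $s\ge2\sigma$ and continuous $Y:[0,t_1]\to\mathcal A_0$, put
$$
\nn{Y}_s=\sup_{t\le t_1}\|Y(t)\|_{s-2\alpha t}+\alpha\int_0^{t_1}\big\||D|Y(t)\big\|_{s-2\alpha t}\,dt .
$$
The same notation is used for measures in $\xi$, with $|\lambda|$ in place of $|k|$.

\begin{lemma}\label{L2}
Let $\mathcal L$ be a matrix Fourier multiplier with $|e^{t\mathcal L(k)}|\le e^{\alpha|k|t}$ for $t\ge0$.

{\rm(a)} If $Y_t=\mathcal LY+f$, then $\nn Y_s\le2\|Y(0)\|_s+2\int_0^{t_1}\|f\|_{s-2\alpha t}\,dt$.

{\rm(b)} If $|b_j|\le|k|_*$, then $\alpha\int_0^{t_1}\|b_j(Y_1,\dots,Y_j)\|_{s-2\alpha t}\,dt\le j\prod_i\nn{Y_i}_s$.

{\rm(c)} Let $|b_j|\le C_0^j|k|_*$ for $j\ge2$. If $\|Y(0)\|_s$ is below a constant depending only on $C_0$, then the equation $Y_t=\mathcal LY+\alpha\sum_{j\ge2}b_j(Y,\dots,Y)$ has a unique solution with $\nn Y_s\le4\|Y(0)\|_s$.

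The same holds for measures in $\xi$, with an additional factor $2$ in {\rm(b)}.
\end{lemma}

\begin{proof}
For $t'\le t$,
$$
e^{(s-2\alpha t)|k|}\,|e^{(t-t')\mathcal L}|\le e^{(s-2\alpha t')|k|}\,e^{-\alpha|k|(t-t')}.
$$
Since $\int_0^\infty\alpha|k|e^{-\alpha|k|t}dt\le1$, Duhamel's formula gives (a).

For (b), use $|k|\le|k|_*$ in the exponential weight. In each of the $j$ terms of $|k|_*$, bound the factor carrying $|k_i|$ by the integral part of its norm and the other factors by the supremum.

By (a) and (b), the Duhamel map preserves the ball in (c) and is a contraction on it. \qed
\end{proof}

To apply the lemma to (\ref{Z1})--(\ref{Z2}), take
\begin{equation}\label{w}
Y=(w(D)\eta,\bu),\qquad w=K^{-1/2}+\alpha\kappa .
\end{equation}
The first term of $w$ symmetrizes the linear equations. The second controls the slope of the surface. The linear part of the system for $Y$ is
$$
\mathcal L=-i\begin{pmatrix}0&wK\,k^T\\ k/w&0\end{pmatrix}.
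$$
We have $0\le wK-1/w\le2\alpha\kappa K\le2\alpha$. So the Hermitian part of $\mathcal L$ has norm at most $\alpha|k|$, and $|e^{t\mathcal L}|\le e^{\alpha|k|t}$.

For the nonlinear terms, put $\ell(\kappa)=(1+\kappa)^{-1/2}+\alpha$. Then $w$ is comparable to $(1+\kappa)\ell(\kappa)$, with absolute constants, and $\alpha(1+\kappa)\le w$. The function $\ell$ decreases and $\kappa\ell(\kappa)$ increases. Therefore
$$
|k|\,\ell(\kappa)\le|k|_*\,\ell(\sqrt\beta|k|_*)\le|k|_*\,\ell(\kappa_1).
$$
Together with (\ref{QW}), this gives
$$
w(k)\,|k|\,\alpha^j|Q_j|\le C^{j+1}|k|_*\,\ell(\kappa_1)\prod_{i=1}^j\alpha(1+\kappa_i)\le\alpha\,C^{j+1}|k|_*\prod_{i=1}^jw(k_i).
$$
In (\ref{Z2}), every nonlinear term has the prefactor $\alpha\nabla$, and every factor $\eta$ comes with a symbol bounded by $C\alpha(1+\kappa_i)\le Cw(k_i)$. Thus the system for $Y$ has the form required in Lemma \ref{L2}(c), with an absolute $C_0$.

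Since $1\le w\le2(1+|k|)$, we have $\|Y(0)\|_{4\sigma}\le Cr$. For small $r$, Lemma \ref{L2}(c) with $s=4\sigma$ gives a solution with
\begin{equation}\label{apr}
\|\eta(t)\|_{3\sigma}+\|\bu(t)\|_{3\sigma}\le Cr,\qquad0\le t\le\sigma/(2\alpha).
\end{equation}
The iteration preserves admissibility, because the time derivatives of $\eta$ and $\bu$ are a divergence and a gradient. The smallness condition of Lemma \ref{L1} holds because $\alpha(1+\kappa)\le w$. The function $\psi$ is recovered by integrating Bernoulli's equation in time. This proves Theorem \ref{T1}(i).

From now on, powers of $|k|$ are absorbed by lowering the radius from $3\sigma$ to $2\sigma$. Lemma \ref{L1}, (\ref{apr}) and $K=1-\kappa^2/3+O(\kappa^4)$ give, in any $\mathcal A_s$ with $s<3\sigma$,
$$
Q=\bu+\tfrac13\beta\Delta\bu+\alpha\eta\bu+O(\eps^2),\qquad W=O(\sqrt\beta+\alpha).
$$
Substitution in (\ref{Z1})--(\ref{Z2}) yields (\ref{Bou}) and (\ref{Peq}), with
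\begin{equation}\label{Fb}
\|F\|_{2\sigma}\le C\eps^2,\qquad\|P\|_{5\sigma/2}\le Cr .
\end{equation}

\section{Details of the error estimate}\label{s4}

In this section and in section \ref{s6} we write $\nn\cdot=\nn\cdot_{2\sigma}$ and $\mathcal E=\eps+\beta^2t_1$. Since $\alpha t_1\le\sigma/2$, we have $\eps^2t_1\le C\mathcal E$ and $\nn P\le Cr$.

\subsection{Resonances}

Let $\lambda n=\lambda_1n_1+\lambda_2n_2$ and $\Omega=\lambda-\lambda_1-\lambda_2$. Suppose that $|\lambda_1|\ge|\lambda_2|$. Squaring the vector relation in two ways gives
$$
\Omega\,(\lambda-\lambda_1+\lambda_2)=-\lambda\lambda_1|n-n_1|^2,\qquad
\Omega\,(\lambda+\lambda_1+\lambda_2)=-\lambda_1\lambda_2|n_1-n_2|^2 .
$$
Both brackets are at most $4|\lambda_1|$ in modulus. We obtain the usual angle estimates for the wave equation,
\begin{equation}\label{ang}
|\Omega|\ge\tfrac14|\lambda|\,|n-n_1|^2,\qquad|\Omega|\ge\tfrac14|\lambda_2|\,|n_1-n_2|^2 .
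\end{equation}
In particular, $\Omega=0$ exactly when $n=n_1=n_2$.

For a time-dependent measure $V$, put $V^\circ=V_t+i\lambda V$. For any bounded symbol $m$,
\begin{equation}\label{nf}
\begin{aligned}
(\partial_t+i\omega)\,m(V,V)={}&(i\Omega m)(V,V)\\
&+m(V^\circ,V)+m(V,V^\circ)-\tfrac i6\beta\lambda^3m(V,V).
\end{aligned}
\end{equation}
By (\ref{Peq}) and (\ref{Fb}), $\|P^\circ\|_{2\sigma}\le C\eps$.

\subsection{The backward waves remain small}

The divisor $\Omega$ can be arbitrarily small, and repeated small deflections might turn a forward wave backwards. To exclude this, we use a weight that vanishes quadratically on the initial sector:
$$
g(n)=\big(\max\{0,\delta-n_x\}\big)^2 .
$$
The function $\sqrt g$ is 1-Lipschitz, $g\le4$, and $g\ge\delta^2$ outside $S$.

Under the assumptions of Theorem \ref{T1}(ii), $P(0)$ equals $(1-\beta\lambda^2/12)\hat\eta_0$ for $n\in S$ and $(\beta\lambda^2/12)\hat\eta_0$ for $n\notin S$. Hence
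\begin{equation}\label{ini}
\|gP(0)\|_{2\sigma}+\|\mathbf 1_SP(0)-Z(0)\|_{2\sigma}\le C\beta .
\end{equation}

Let $n_*$ be the direction of the input with the larger $|\lambda_i|$, with $n_*=n_1$ in case of equality. Let $\chi$ be the indicator function of the set where $g(n)>4g(n_*)$. On that set,
$$
\sqrt{g(n)}\le\sqrt{g(n_*)}+|n-n_*|<\tfrac12\sqrt{g(n)}+|n-n_*|,
$$
so $g(n)<4|n-n_*|^2$. By (\ref{bsym}) and (\ref{ang}), with $g=g(n)$,
\begin{equation}\label{split}
|\chi gb|\le12|\Omega|,\qquad|(1-\chi)gb|\le3|\lambda|\big(g(n_1)+g(n_2)\big).
\end{equation}

The symbol $m=\chi gb/(i\Omega)$, taken to be zero where $\chi=0$, is therefore bounded by $12$. Put $H=gP+\alpha\,m(P,P)$. From (\ref{Peq}), (\ref{Fb}) and (\ref{nf}),
$$
(\partial_t+i\omega)H=-\alpha\big((1-\chi)gb\big)(P,P)+F_1,\qquad\|F_1\|_{2\sigma}\le C\eps^2 .
$$
Also $\nn{\alpha\,m(P,P)}\le C\alpha$. Lemma \ref{L2}(a),(b), together with (\ref{ini}) and the second bound in (\ref{split}), gives
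$$
\nn{gP}\le C\mathcal E+C\,\nn P\,\nn{gP}\le C\mathcal E+Cr\,\nn{gP}.
$$
The left side is finite and $C$ does not depend on $\delta$. For small $r$ it follows that $\nn{gP}\le C\mathcal E$. Thus the backward part $P^-=(1-\mathbf 1_S)P$ satisfies
\begin{equation}\label{back}
\nn{P^-}\le C\delta^{-2}\mathcal E .
\end{equation}

\subsection{Comparison with the scalar equation}

By Lemma \ref{L2}(c), equation (\ref{Zeq}) has a solution with $\nn Z_{4\sigma}\le Cr$. The difference $V=\mathbf 1_SP-Z$ satisfies
$$
(\partial_t+i\omega)V=-\alpha\mathbf 1_S\,b(P+Z,\,V+P^-)+\mathbf 1_SF ,
$$
since $b$ is symmetric. Lemma \ref{L2}(a),(b) and (\ref{ini}) give
$$
\nn V\le C\mathcal E+Cr\big(\nn V+\nn{P^-}\big).
$$
With (\ref{back}), this yields $\nn{P-Z}\le C\delta^{-2}\mathcal E$. Finally, $\|\bu-\bv\|_\sigma\le C\beta$ and $t_1$ is arbitrary. This proves (\ref{err}) and completes the proof of Theorem \ref{T1}. \qed

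\section{Limits of the reduction}\label{s5}

\subsection{No local equation}

The first limitation is elementary. Consider any equation
\begin{equation}\label{loc}
A(D)\eta_t+B(D)\eta+(\text{terms that vanish as }\alpha,\beta\to0)=0,
\end{equation}
where $A$ and $B$ are polynomials, not both zero. This form covers the equations of \cite{Fok}. It also covers equations containing powers of $\partial_x^{-1}$, such as KP, after these powers are cleared.

\begin{proposition}
Equation (\ref{loc}) cannot be satisfied in zeroth order by the waves $e^{i(k\cdot\bx-\lambda(k)t)}$ for all $k$ in a nonempty open set.
\end{proposition}

\begin{proof}
Otherwise $B=i\lambda A$ on that set, so $B^2=-(k_x^2+k_y^2)A^2$ identically. If $A\ne0$, the factor $k_x+ik_y$ has even multiplicity on the left and odd multiplicity on the right. Hence $A=0$, and then $B=0$. \qed
\end{proof}

So the conclusion of \cite{RK21} is correct for local equations, however narrow the fixed sector of directions.

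\subsection{No equation of second order}

Allow now arbitrary nonlocal terms. A \emph{closure} is a pair of formal expansions
\begin{equation}\label{clo}
\begin{aligned}
\eta_t&=-\Lambda\eta+\alpha N_2(\eta,\eta)+\alpha^2N_3(\eta,\eta,\eta)+\cdots,\\
\bu&=R\eta+\alpha F_2(\eta,\eta)+\alpha^2F_3(\eta,\eta,\eta)+\cdots,
\end{aligned}
\end{equation}
with $\bu$ curl-free. The operators $N_j,F_j$ have arbitrary finite symbols, and the dots stand for terms containing $\beta$ or $\alpha^3$. As in \cite{BS,RK21}, the closure is \emph{compatible} to a given order if it turns both (\ref{Z1}) and (\ref{Z2}) into identities up to that order.

A closure compatible to first order exists. To obtain it, add to the solution $Z$ of (\ref{Zeq}) the backward wave $\alpha\,m(Z,Z)$ with $m=i(1-\mathbf 1_S(n))b/\Omega$, and express $Z$ through $\eta$. The symbol is finite by (\ref{ang}), and (\ref{nf}) shows that (\ref{Peq}) then holds to first order.

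At the next order, four-wave resonances obstruct the procedure. Such resonances were studied for Boussinesq equations in \cite{OOJR}. We need one in which three forward waves create a backward wave.

\begin{theorem}\label{T2}
No closure (\ref{clo}) is compatible to second order. The obstruction occurs already for three waves in an arbitrarily narrow sector around the $x$-axis.
\end{theorem}

\begin{proof}
Suppose that such a closure exists. Its terms free of $\beta$ must then be compatible, up to $\alpha^2$, with the shallow water equations
\begin{equation}\label{SW}
\eta_t+\nabla\cdot((1+\alpha\eta)\nabla\psi)=0,\qquad\psi_t+\eta+\tfrac12\alpha|\nabla\psi|^2=0 .
\end{equation}
Eliminating $\eta$ from (\ref{SW}) gives
\begin{equation}\label{psi}
\psi_{tt}-\Delta\psi+\alpha\big[\tfrac12\partial_t|\nabla\psi|^2+\nabla\cdot(\psi_t\nabla\psi)\big]+\tfrac12\alpha^2\nabla\cdot(|\nabla\psi|^2\nabla\psi)=0 .
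\end{equation}

\emph{The quartet.} Take $0<c<a$ and $0<p<1$. Put $p'=1-p$, $d=a-c$ and $l=2\sqrt{acpp'}$. Define frequencies and wave vectors $\Xi_j=(\omega_j;k_j)$ by
\begin{align*}
\Xi_1&=(ap+cp';\ ap-cp',\ l), & \Xi_3&=(-a;\ -a,\ 0),\\
\Xi_2&=(ap'+cp;\ ap'-cp,\ -l), & \Xi_4&=(-c;\ c,\ 0).
\end{align*}
Their sum is zero, and $\omega_j^2=|k_j|^2$. For small $c/a$ the directions $k_j/\omega_j$, $j=1,2,3$, are as close to $(1,0)$ as we wish. The fourth direction is $(-1,0)$. The quantities $D_{ij}=(\omega_i+\omega_j)^2-|k_i+k_j|^2$ are nonzero:
$$
D_{12}=4ac,\qquad D_{13}=-4acp',\qquad D_{23}=-4acp .
$$

\emph{A solution of the scalar equation.} Let $e_j=\tau_je^{i(k_j\cdot\bx-\omega_jt)}$ for $j=1,2,3$, and discard all terms containing the square of some amplitude $\tau_j$. We solve the first equation in (\ref{clo}), at $\beta=0$, by a combination of the terms $e_j$, $\alpha e_ie_j$ and $\alpha^2e_1e_2e_3$ with constant coefficients, starting from $\eta=e_1+e_2+e_3$.

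The quadratic coefficients can be found because $D_{ij}\neq0$. The cubic term has frequency $c$ and wave vector $(-c,0)$, for which $\lambda=-c\ne c$. So its coefficient can be found as well.

The second equation in (\ref{clo}) then gives $\bu=\nabla\psi$, where $\psi$ is a combination of the same terms. This is possible since all their wave vectors are nonzero. By compatibility, $\psi$ solves (\ref{psi}) up to order $\alpha^2$.

\emph{The solvability condition.} Rescale the $\tau_j$ so that $\psi=e_1+e_2+e_3+O(\alpha)$. On two modes $\Xi=(\omega;k)$ and $\Xi'=(\omega';k')$, the square bracket in (\ref{psi}) produces their product with the coefficient $iq(\Xi,\Xi')$, where
$$
q(\Xi,\Xi')=(\omega+\omega')\,k\cdot k'+(k+k')\cdot(\omega k'+\omega'k).
$$
The coefficient of $\alpha e_ie_j$ in $\psi$ is therefore $iq(\Xi_i,\Xi_j)/D_{ij}$. The wave operator annihilates $e_1e_2e_3$. So the cubic terms of (\ref{psi}) require $\mathcal C+\mathcal X=0$, where
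$$
\mathcal C=\sum(k_i\cdot k_j)(k_m\cdot k_4),\qquad
\mathcal X=\sum\frac{q(\Xi_i,\Xi_j)\,q(\Xi_i+\Xi_j,\Xi_m)}{D_{ij}} .
$$
Both sums run over $(i,j,m)=(1,2,3),(1,3,2),(2,3,1)$. Substitution gives
\begin{align*}
q(\Xi_1,\Xi_2)&=(a+c)(3d^2pp'-ac), & q(\Xi_1+\Xi_2,\Xi_3)&=ac(a+c),\\
q(\Xi_1,\Xi_3)&=adp'(3ap-cp'), & q(\Xi_1+\Xi_3,\Xi_2)&=cdp'(ap'-3cp).
\end{align*}
The third pair follows from the second by exchanging $p$ and $p'$.

The first term of $\mathcal X$ equals $\frac14(a+c)^2(3d^2pp'-ac)$. The other two add up to $-\frac14d^2(3d^2pp'-ac)$. Hence
$$
\mathcal X=ac\,(3d^2pp'-ac),\qquad\mathcal C=-3ac\,(d^2pp'-ac)-8a^2c^2pp',
$$
and
$$
\mathcal C+\mathcal X=2a^2c^2(1-2p)^2 .
$$
For $p\ne\frac12$ this is nonzero, which is a contradiction. \qed
\end{proof}

Thus the second-order reduction attempted in \cite{Fok} cannot be repaired even with nonlocal terms. Theorem \ref{T2} does not conflict with second-order equations of KP type, in which the angles themselves are expanded in the small parameter.

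\section{Another approach: waves in all directions}\label{s6}

If waves travel in opposite directions, $\eta_0$ no longer determines the motion. A different reduction is then available. It keeps only the resonant interactions, those with $n=n_1=n_2$.

Let $P_0$ be the measure (\ref{Pdef}) formed from $(\eta_0,\bu_0)$. Put $d\mu=e^{4\sigma|\lambda|}d|P_0|$ and $\mu_n=\mu(\RR\times\{n\})$. At most countably many directions have $\mu_n>0$. For each of them, let $\eta_n(X,t)$ solve the KdV equation (\ref{KdV}) with
$$
\eta_n(X,0)=\int e^{i\lambda X}P_0(d\lambda\times\{n\}).
$$
Let $P_0^c$ be the restriction of $P_0$ to the remaining directions, and put
$$
\eta^c=\int e^{i(\lambda n\cdot\bx-\omega t)}dP_0^c .
$$
Finally, define
$$
\vartheta(\eps)=\iint_{n_1\ne n_2}\min\Big\{1,\frac{\eps}{\min\{1,|\lambda_1|\}\,|n_1-n_2|^2}\Big\}\,d\mu(\xi_1)\,d\mu(\xi_2).
$$
By dominated convergence, $\vartheta(\eps)\to0$ as $\eps\to0$ for all admissible data in $\mathcal A_{5\sigma}$.

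\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T1}(i), the solutions $\eta_n$ exist for $0\le t\le T/\alpha$, and
$$
\Big\|\eta(t)-\sum_n\eta_n(n\cdot\bx,t)-\eta^c(t)\Big\|_\sigma\le C\big(\eps+\beta^2t+\vartheta(\eps)\big).
$$
\end{theorem}

\begin{proof}
We use the normalization of section \ref{s3}, which changes only the constants. Let $Z_n$ be the Fourier transform of $\eta_n$, placed on $\RR\times\{n\}$. Lemma \ref{L2}(c) gives its existence and $\|Z_n(t)\|_{3\sigma}\le4\mu_n$. In this proof,
$$
Z=\sum_nZ_n+e^{-i\omega t}P_0^c .
$$
The measure $P_0^c$ gives no mass to any single direction. By Fubini's theorem it contributes nothing to the set $n_1=n_2$. Hence
$$
Z_t+i\omega Z+\alpha\,b^r(Z,Z)=0,\qquad b^r=b\,\mathbf 1_{\{\Omega=0\}} .
$$

\emph{An estimate of the nonresonant interactions.} Put $h=\min\{1,\eps|\lambda|/|\Omega|\}$ where $\Omega\ne0$, and $h=0$ elsewhere. We claim that, if each of $V_1,V_2$ is either $Z(t)$ or $Z^\circ(t)/\eps$, then
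\begin{equation}\label{hb}
\big\|(1+|\lambda|)^3\,h(|V_1|,|V_2|)\big\|_{2\sigma}\le C(\eps+\vartheta).
\end{equation}

The equation for $Z$ and Duhamel's formula give
\begin{align*}
|Z(t)|&\le|P_0|+\alpha|\lambda|\sum_n\int_0^t|Z_n|*|Z_n|\,dt',\\
|Z^\circ|/\eps&\le|\lambda|^3|Z|+|\lambda|\sum_n|Z_n|*|Z_n| .
\end{align*}
Since $\alpha t\le\sigma/2$, it follows that
\begin{equation}\label{dom}
e^{2\sigma|\lambda|}(1+|\lambda|)^4|V_i|\le C\Big(\mu+\min\{1,|\lambda|\}\sum_n\nu_n\Big),
\end{equation}
where $\nu_n$ is a positive measure on $\RR\times\{n\}$ of mass at most $\mu_n$.

If $n_1=n_2=-n$, then $\Omega=2\lambda$ and $h\le\eps$. If $\theta=|n_1-n_2|>0$, the second bound in (\ref{ang}) gives
$$
h\le8(1+|\lambda_1|)(1+|\lambda_2|)(h_1+h_2),\qquad h_i=\min\{1,\eps/(|\lambda_i|\theta^2)\}.
$$
Consider $h_1$; the term $h_2$ is symmetric. It depends on $\xi_2$ only through $n_2$. The angular marginal of the right side of (\ref{dom}) is bounded by $C$ times that of $\mu$, so we may integrate over $\xi_2$ with respect to $\mu$. In the integral over $\xi_1$, the term $\mu$ contributes at most $\vartheta$. So do the terms $\nu_n$ together, because $\min\{1,|\lambda_1|\}\,h_1\le\min\{1,\eps/\theta^2\}$. This proves (\ref{hb}).

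\emph{The comparison.} Write $b=b^r+i\Omega m+b'$. Here $m=b/(i\Omega)$ on the set $|\Omega|>\eps|\lambda|$, and $m=0$ elsewhere. Then $\eps|m|\le h$ and $|b'|\le|\lambda|h$.

Put $\tilde Z=Z-\alpha\,m(Z,Z)$. By (\ref{nf}) and (\ref{hb}),
$$
\nn{\tilde Z-Z}\le C(\eps+\vartheta),\qquad
\big\|(\partial_t+i\omega)\tilde Z+\alpha\,b(Z,Z)\big\|_{2\sigma}\le C\alpha(\eps+\vartheta).
$$
Also $\|P(0)-P_0\|_{2\sigma}\le C\beta$. Subtract the equation for $\tilde Z$ from (\ref{Peq}) and apply Lemma \ref{L2}(a),(b). The result is
$$
\nn{P-Z}\le C(\mathcal E+\vartheta)+Cr\,\nn{P-Z}.
$$
For small $r$ the theorem follows. \qed
\end{proof}

The rate is easily found in the main cases. The constants below depend on the data.

\begin{itemize}
\item For \emph{doubly periodic waves on any lattice}, $\vartheta=O(\eps)$. Indeed, $|\lambda_1|$ is bounded below. For nonparallel lattice vectors, $|n_1-n_2|\ge|k_1\times k_2|/(|k_1||k_2|)$, and the cross product is at least the area of a cell of the dual lattice.
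\item For \emph{finitely many line solitons}, $\vartheta=O(\eps\log(1/\eps))$. The angles are bounded below, and $\mu$ has a bounded density on each line.
\item For \emph{localized waves} whose Fourier transforms have densities $O(e^{-6\sigma|k|})$, $\vartheta=O(\sqrt\eps)$. This follows from $\int\min\{1,a/\theta^2\}\,d\theta\le C\sqrt a$. In this case there are no terms $\eta_n$, and the motion is linear to leading order.
\end{itemize}

Theorem \ref{T3} makes rigorous, for the Euler equations, the leading-order picture of weak oblique interactions in \cite{BL,Miles}. Its error deteriorates when directions cluster, while that of Theorem \ref{T1} does not.

\section{Conclusions}

With equal scaling of $x$ and $y$, the surface profile of forward-going shallow water waves is described by the single equation (\ref{KdV2}). For $\alpha\approx\beta$ its error with respect to the Euler equations is $O(\alpha)$ up to the time $T/\alpha$, in any sector narrower than a half-plane. The equation is necessarily nonlocal. First order is the highest at which a compatible scalar equation exists, since three forward waves resonantly generate a backward one at second order. For waves in all directions, the motion separates into independent KdV flows and a linear part.

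The error estimates require analytic data, and the constant $T$ is limited by their size and width of analyticity. We have not treated data of finite smoothness, arbitrarily large $T$, or surface tension.

\end{document}
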